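\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
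\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A closed formula for the big theta lift]{A Closed Formula for the Type-II Big Theta Lift of Unitary Representations over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the big theta lift from $\GL_n$ to $\GL_m$ of every irreducible unitary representation, for all $n$ and $m$, over $\BR$, over $\BC$ and over any $p$-adic division algebra. When it is non-zero, the lift is isomorphic to one explicit parabolically induced representation. The formula holds for every irreducible product of essentially Speh representations, and needs no hypothesis on the poles of the standard $L$-function. Wu's conjecture on the irreducibility of the big theta lift follows, together with its Archimedean analogue. The proof rests on two identities between twisted theta functors.
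\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a local field of characteristic zero and let $\RD$ be a central division $F$-algebra of dimension $d^2$. When $F$ is Archimedean we assume $\RD=F$. Put $G_n=\GL_n(\RD)$, write $\one_n$ for its trivial representation, and let $\nu=\nu_n$ be the character $|\Nrd|_F^d$. The Weil representation $\omega_{n,m}$ of the type-II dual pair $(G_n,G_m)$ is the unitarily normalized action on the Schwartz space $\CS(M_{n,m}(\RD))$. The \textbf{big theta lift} of an irreducible representation $\pi$ of $G_n$ is
\[
\Theta_{n,m}(\pi):=(\omega_{n,m}\otimes\pi^\vee)_{G_n}.
\]
Over Archimedean fields we work with Casselman--Wallach representations. The following theorem is due to Howe~\cite{How89} and M\'inguez~\cite{Min08}.

\begin{theorem}[Howe duality]
The representation $\Theta_{n,m}(\pi)$ of $G_m$ has finite length. If it is non-zero, it has a unique irreducible quotient $\theta_{n,m}(\pi)$.
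\end{theorem}

The quotient $\theta_{n,m}(\pi)$ is known explicitly, and it occurs exactly once in $\Theta_{n,m}(\pi)$ by Wu~\cite{Wu26} and Geng--Wu~\cite{GW26}. See-saw identities and spaces of equivariant distributions, however, involve the whole of $\Theta_{n,m}(\pi)$. One would therefore like a formula for it.

The known results depend on the poles of the Godement--Jacquet $L$-functions of $\pi$ and $\pi^\vee$ at $s_0=\frac{d(m-n)+1}{2}$. Suppose that one of the two is holomorphic there. Then Fang--Sun--Xue~\cite{FSX18} showed that $\Theta_{n,n}(\pi)\simeq\pi^\vee$. Building on Adams--Prasad--Savin~\cite{APS17}, Chen--Li--Long--Tang--Zou~\cite{CLLTZ25} showed that $\Theta_{n,m}(\pi)$ is induced from $\pi^\vee$ and $\one_{m-n}$ when $\RD=F$ is $p$-adic and $m\geq n$. They also computed the lifts of characters of $p$-adic groups. For $p$-adic $\RD$, Wu~\cite{Wu26} computed the lift of an Arthur-type representation whose $L$-function has at most a simple pole at $s_0$. He left the case of higher order poles open, and proposed a conjecture on irreducibility for it.

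In this article we compute the lift of every unitary representation. The formula is most naturally stated for a larger class, which we now describe.

For an essentially square-integrable representation $\delta$ and an integer $b\geq1$, the \textbf{essentially Speh representation} $U(\delta,b)$ is the Langlands quotient of
\[
\nu_\delta^{\frac{b-1}{2}}\delta\times\nu_\delta^{\frac{b-3}{2}}\delta\times\cdots\times\nu_\delta^{\frac{1-b}{2}}\delta .
\]
Here $\times$ is normalized parabolic induction, and $\nu_\delta=\nu$ if $\RD=F$; see subsection~\ref{speh sec} for inner forms. The \textbf{exponent} $e(u)$ of $u=U(\delta,b)$ is the real number for which $\nu^{-e(u)}u$ is unitary. The simplest examples are characters. For real numbers $x,y$ with $k=y-x+1\in\BZ_{\geq0}$ we write
\[
[x,y]:=\{x,x+1,\dots,y\},\qquad Z[x,y]:=\nu_k^{\frac{x+y}{2}} .
\]
Thus $Z[x,y]$ is the Langlands quotient of $\nu_1^y\times\cdots\times\nu_1^x$. For a finite multiset $\fu=u_1+\cdots+u_r$ of essentially Speh representations, put
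\[
I(\fu):=u_1\times\cdots\times u_r,\qquad\text{numbered so that } e(u_1)\geq\cdots\geq e(u_r).
\]
Up to isomorphism this does not depend on the numbering. Representations of $G_0$ are ignored in such multisets.

\begin{definition}
A representation is \textbf{of Speh type} if it is irreducible and isomorphic to some $I(\fu)$.
\end{definition}

This class is stable under contragredients and twists by characters. It contains all irreducible unitary representations. If $\RD=F$ it also contains all irreducible generic representations and, for $p$-adic $F$, all irreducible unramified ones. Our main result is the following.

\begin{theorem}\label{main thm}
Let $n,m$ be positive integers and put $\kappa=\frac{m-n+1}{2}$. Let $\pi$ be a representation of $G_n$ of Speh type, and write $\pi^\vee\simeq I(\fu)$. Call a member of $\fu$ \textbf{critical} if it is a character $Z[x,y]$ with $\kappa\in[x,y]$ and $-\kappa\in[x,y]$.
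\begin{enumerate}
\item If $\fu$ has no critical member, then
\[
\Theta_{n,m}(\pi)\simeq\begin{cases}0&\text{if }m<n;\\ I(\fu+\one_{m-n})&\text{if }m\geq n.\end{cases}
\]
\item Otherwise the segments of the critical members are nested. If $[x,y]$ is the longest of them, then
\[
\Theta_{n,m}(\pi)\simeq I\bigl(\fu-Z[x,y]+Z[1-\kappa,y]+Z[x,\kappa-1]\bigr).
\]
\end{enumerate}
\end{theorem}

So, however many factors of $\pi$ contribute to the pole at $s_0$, at most one of them is changed by the lift.

By the classification of the unitary dual, an irreducible unitary representation is $I(\fu)$ for a unique multiset $\fu$ whose members satisfy $|e(u)|<\frac12$. We call these members its \textbf{Speh factors}. For such representations Theorem~\ref{main thm} reads as follows.

\begin{theorem}\label{unitary thm}
Let $\pi$ be an irreducible unitary representation of $G_n$, and put $l=m-n$. Consider the Speh factors of $\pi$ of the form $\one_b$ with $b\equiv l\pmod 2$ and $b>|l+1|$.
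\begin{enumerate}
\item If there is no such factor, then $\Theta_{n,m}(\pi)=0$ for $m<n$, and $\Theta_{n,m}(\pi)\simeq\one_l\times\pi^\vee$ for $m\geq n$.
\item Otherwise, take such a factor with $b$ maximal and write $\pi\simeq\one_b\times\pi_1$. Then
\[
\Theta_{n,m}(\pi)\simeq\nu^{\frac{b-l}{4}}\one_{\frac{b+l}{2}}\times\pi_1^\vee\times\nu^{-\frac{b-l}{4}}\one_{\frac{b+l}{2}} .
\]
\end{enumerate}
\end{theorem}

For a single Speh representation of a $p$-adic group this recovers \cite[Theorem 1.6]{Wu26}. Local components of discrete automorphic representations are unitary, so the theorem applies to them without any appeal to the Ramanujan conjecture. The question of irreducibility for $m\geq n$ can be read off from the formula.

\begin{corollary}\label{irr cor}
Let $m\geq n$ and let $\pi$ be an irreducible unitary representation of $G_n$. Then $\Theta_{n,m}(\pi)$ is reducible if and only if $\pi$ has a Speh factor $\one_b$ such that $b-(m-n)$ is a positive even integer. In particular, \cite[Conjecture 1.7]{Wu26} holds, and so does its analogue over $\BR$ and $\BC$.
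\end{corollary}

We now explain the proof. The earlier computations in the presence of poles glue the contributions of the rank strata of $M_{n,m}(\RD)$. When the pole has higher order, several strata contribute, and over Archimedean fields so do their normal derivatives. We avoid the gluing by studying all twists of the theta functor together. For $x,y\in\BR$ with $y-x\in\BZ$ and a representation $X$ of $G_n$ of finite length, put
\begin{equation}\label{T def}
T_{[x,y]}(X):=\nu^{\frac{x+y}{2}}\otimes\bigl(\omega_{n,m}\otimes\nu^{-\frac{x+y}{2}}X\bigr)_{G_n},\qquad m=n+y-x+1 .
\end{equation}
In the subscript, $[x,y]$ stands for the ordered pair, and $y-x+1$ may be negative. We set $T_{[x,y]}(X)=0$ if $m<0$. Then $\Theta_{n,m}(\pi)=T_{[1-\kappa,\kappa-1]}(\pi^\vee)$.

Two identities between these functors carry the argument. The first is a \textbf{sliding lemma} (Lemma~\ref{sliding lem}). If $X$ is irreducible, commutes with $\nu_1^z$, and does not have $\nu_1^z$ in its Langlands data, then
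\[
T_{[z,z-1]}(X)\simeq T_{[z+1,z]}(X).
\]
This lets us move the twist to a range where the boundary contributes nothing, and it leads to part (1) of Theorem~\ref{main thm}. The second identity holds for all representations, and reduces part (2) to part (1).

\begin{theorem}[Exchange relation]\label{exchange thm}
Let $x,y,x',y'$ be real numbers, congruent modulo $\BZ$, such that
\begin{equation}\label{exchange cond}
x'\leq x\leq y'+1\qquad\text{and}\qquad x'-1\leq y\leq y'.
\end{equation}
Then for every representation $X$ of finite length,
\[
T_{[x,y]}\bigl(T_{[x',y']}(X)\bigr)\simeq T_{[x,y']}\bigl(T_{[x',y]}(X)\bigr).
\]
\end{theorem}

The other ingredients are known. The filtration in section~\ref{kudla sec} is that of Kudla~\cite{Kud86} and M\'inguez~\cite{Min08}; Archimedean versions appear in \cite{FSX18,GX26}. As in \cite{FSX18,CLLTZ25,Wu26}, we use it on both sides of the Fourier transform and combine it with the Godement--Jacquet integral. Composing two theta lifts through the lift of a character is the idea behind Rallis' doubling argument~\cite{Ral84}.

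We do not treat irreducible representations that are not of Speh type. Nor do we treat Hamilton's quaternions, for which we know no reference for Lemma~\ref{commute lem}.

\section{Preliminary}

\subsection{Notations}
\subsubsection{Notations for representations}
If $F$ is non-Archimedean, a representation means a smooth complex representation. If $F$ is Archimedean, it means a smooth representation of moderate growth on a nuclear Fr\'echet space, and we adopt the following conventions. Tensor products are completed, linear maps are continuous, and $V_H$ is the maximal Hausdorff quotient of $V$ on which $H$ acts trivially. A representation of finite length is a Casselman--Wallach representation; a morphism between two of these has closed image. We normalize $|z|_{\BC}=z\bar z$.

Write $M_{n,m}=M_{n,m}(\RD)$. Let $P_{a,b}\subset G_{a+b}$ be the block upper triangular parabolic subgroup, and $\overline P_{a,b}$ the block lower triangular one. Their modulus characters are
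\[
\delta_{P_{a,b}}(\diag(g_1,g_2))=\nu(g_1)^b\nu(g_2)^{-a},\qquad\delta_{\overline P_{a,b}}=\delta_{P_{a,b}}^{-1}.
\]
For a parabolic subgroup $P$ of $G=G_n$ and \emph{unnormalized} induction, Frobenius reciprocity takes the form
\begin{equation}\label{frobenius}
\bigl(V\otimes\mathrm{Ind}_P^G\CE\bigr)_G\simeq\bigl(V\otimes\CE\otimes\delta_P^{-1}\bigr)_P .
\end{equation}
For this and the other standard properties of Schwartz induction over Archimedean fields, see~\cite{CS21}.

\subsubsection{Notations for dual pairs}
By~\eqref{T def} we have $T_{[x,y]}(X)=(\omega_{[x,y]}\otimes X)_{G_n}$, where $\omega_{[x,y]}$ is the action of $G_n\times G_m$ on $\CS(M_{n,m})$ given by
\begin{equation}\label{weil}
\omega_{[x,y]}(g,h)\Phi(v)=\nu(g)^{-y-\frac{n+1}{2}}\,\nu(h)^{x+\frac{m-1}{2}}\,\Phi(g^{-1}vh).
\end{equation}
The functor $T_{[x,y]}$ preserves surjections. It also preserves finite length, by \cite{Min08} in the non-Archimedean case, and by \cite{How89} or \cite[Theorem 1.1]{GX26} in the Archimedean case. Taking $n=0$, respectively $m=0$, gives
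\begin{equation}\label{base cases}
T_{[x,y]}(\one_0)=Z[x,y]\quad(x\leq y+1),\qquad T_{[x,y]}(Z[y+1,x-1])=\one_0\quad(x\geq y+1).
\end{equation}

The Fourier transform identifies $\omega_{[x,y]}$ with the action on $\CS(M_{m,n})$ given by
\begin{equation}\label{fourier}
(g,h)\Psi(w)=\nu(g)^{-x+\frac{n+1}{2}}\,\nu(h)^{y-\frac{m-1}{2}}\,\Psi(h^{-1}wg).
\end{equation}
We will use two consequences.
\begin{enumerate}
\item[(S1)] With the two groups interchanged, \eqref{fourier} is the representation $\omega_{[1-x,-1-y]}$ of $G_m\times G_n$.
\item[(S2)] The map $g\mapsto{}^tg^{-1}$ is an isomorphism $\GL_n(\RD)\to\GL_n(\RD^{\mathrm{op}})$. It inverts $\nu$ and reverses the order of the factors in a product $X_1\times X_2$. By transposing $w$ in~\eqref{fourier}, one sees that it carries $T_{[x,y]}$ to $T_{[-y,-x]}$.
\end{enumerate}

\subsection{Langlands data and exponents}
Every irreducible representation $X$ is the unique irreducible quotient of a standard module $\delta_1\times\cdots\times\delta_r$, where the $\delta_i$ are essentially square-integrable and $e(\delta_1)\geq\cdots\geq e(\delta_r)$. It occurs exactly once in that module. Put
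\[
\fd(X):=\delta_1+\cdots+\delta_r,\qquad e^+(X):=e(\delta_1),\qquad e^-(X):=e(\delta_r).
\]
Conditions on $e^{\pm}(\one_0)$ are regarded as vacuous. We have $\fd(X^\vee)=\fd(X)^\vee$.

For irreducible $X_1$ and $X_2$, the products $X_1\times X_2$ and $X_2\times X_1$ have the same composition factors, and one of these has Langlands data $\fd(X_1)+\fd(X_2)$; see \cite{Tad90,Tad09}. Consequently, if a product is irreducible, then its factors may be permuted freely, every subproduct is irreducible, and its Langlands data is the sum of those of the factors.

\begin{lemma}\label{exponent lem}
Let $X$ be an irreducible representation of $G_n$ and let $1\leq j\leq n$. Put $Q=\overline P_{j,n-j}$ and $a_t=\diag(t1_j,1_{n-j})$, where $t\in F^\times$, with $t>0$ if $F$ is Archimedean. Let $\lambda\neq0$ be a functional on $X$ which is invariant under the unipotent radical of $Q$. If $e\in\BR$ and
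\[
\lambda(a_t\xi)=\nu(a_t)^e\,\delta_Q(a_t)^{1/2}\lambda(\xi)\qquad\text{for all $t$ and all $\xi\in X$},
\]
then $e\leq e^+(X)$.
\end{lemma}
\begin{proof}
By transitivity of Jacquet modules, $\lambda$ yields an exponent of $X$ along the lower triangular minimal parabolic subgroup whose real part $(e_1,\dots,e_n)$ satisfies $e_1+\cdots+e_j=je$. Such exponents are bounded in the dominance order by the exponent of the standard module of $X$; see \cite[IV.4 and XI.2]{BW00}. Every coordinate of the latter is at most $e^+(X)$. Hence $je\leq je^+(X)$.
\end{proof}

\subsection{Products of Speh representations}\label{speh sec}
If $F$ is non-Archimedean, $\nu_\delta=|\Nrd|_F^{s_\delta}$ for a divisor $s_\delta$ of $d$, and $s_\delta=d$ when the cuspidal support of $\delta$ consists of characters of $G_1$; see~\cite{Tad90}. For every essentially Speh representation $u$ we have
\[
e^+(u)+e^-(u)=2e(u).
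\]
If $\fd(u)$ contains $\nu_1^z$ for some $z\in\BR$, then $u=Z[e^-(u),e^+(u)]$ and $z$ belongs to this segment.

A product of irreducible unitary representations is irreducible \cite{Ber84,Bar03,Sec09}. This is why $I(\fu)$ is well defined. The classification of the unitary dual used in the introduction is proved in \cite{Tad86,Vog86,Tad09,BR04,Sec09}. We need two more facts about products.

\begin{lemma}\label{commute lem}
Let $u$ be an essentially Speh representation. If $e^-(u)\leq x$ and $y\leq e^+(u)$, then $Z[x,y]\times u$ is irreducible. In particular, $Z[x,y]\times u\simeq u\times Z[x,y]$.
\end{lemma}
\begin{proof}
Let $\RD=F$ be any local field. M\oe glin and Waldspurger \cite[Lemme I.6.3 and Proposition I.9]{MW89} proved that a product of essentially Speh representations is irreducible if no two of them are linked. In their sense, two such representations are not linked if the interval of exponents of one contains that of the other. This gives the lemma.

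Let $F$ be non-Archimedean and $\RD$ arbitrary. Let $\Sigma_1,\dots,\Sigma_a$ be the Zelevinsky segments of $u$, in decreasing order. By \cite[Proposition 6.6]{LM16}, the product is irreducible provided that $\Sigma_1$ does not precede $[x,y]$ and $[x,y]$ does not precede $\Sigma_a$. This is automatic if the segments lie on different cuspidal lines. Otherwise $\Sigma_1$ ends at $e^+(u)+\frac{a-1}{2}\geq y$ and $\Sigma_a$ begins at $e^-(u)-\frac{a-1}{2}\leq x$, so it holds again.
\end{proof}

\begin{lemma}\label{linked lem}
Let $x'<x\leq y+1\leq y'$ be congruent modulo $\BZ$. Then $Z[x,y']\times Z[x',y]$ is reducible. Consequently, if $I(\fu)$ is irreducible and two members of $\fu$ are characters attached to segments whose union is a segment, then one of these segments contains the other.
\end{lemma}
\begin{proof}
If the product were irreducible, a comparison of Langlands data would make it a subquotient of $Z[x,y]\times Z[x',y']$. Both products are spaces of sections of line bundles on Grassmannians. The first Grassmannian has strictly larger dimension, because
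\[
(y'-x+1)(y-x'+1)-(y-x+1)(y'-x'+1)=(x-x')(y'-y)>0 .
\]
So the first product has strictly larger Gelfand--Kirillov dimension, a contradiction.
\end{proof}

\section{Kudla's filtration and the Godement--Jacquet integral}\label{kudla sec}

\subsection{Upper bounds}
We first compare $T_{[x,y]}$ with parabolic induction.

\begin{proposition}\label{right prop}
Let $X$ and $U$ be representations of finite length.
\begin{enumerate}
\item There is a morphism $T_{[x,y]}(X)\times U\to T_{[x,y]}(X\times U)$. It is surjective if $U$ is irreducible and $e^+(U)<y+1$.
\item For $y'\in y+\BZ_{\geq0}$ there is a surjection $T_{[x,y]}(X\times Z[y+1,y'])\onto T_{[x,y']}(X)$. It is an isomorphism if $y'=y+1$ and $T_{[x,y]}(X)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ and $U$ be representations of $G_a$ and $G_b$. Put $n=a+b$, $m=n+y-x+1$ and $P=P_{a,b}$. We may assume $b\geq1$ and $m\geq0$. By~\eqref{frobenius},
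\[
T_{[x,y]}(X\times U)\simeq W_P,\qquad W:=\omega_{[x,y]}\otimes(X\boxtimes U)\otimes\delta_P^{-1/2}.
\]
Apart from its geometric action and its action on $X\boxtimes U$, an element $\diag(g_1,g_2)$ acts on $W$ by the scalar
\begin{equation}\label{scalar}
\nu(g_1)^{-y-b-\frac{a+1}{2}}\,\nu(g_2)^{-y-\frac{b+1}{2}} .
\end{equation}
Write $v\in M_{n,m}$ as $\binom{v_1}{v_2}$ with $v_2\in M_{b,m}$. The unipotent radical of $P$ acts by $v_1\mapsto v_1+zv_2$ with $z\in M_{a,b}$. We stratify $M_{n,m}$ by the rank of $v_2$.

\smallskip\noindent\textbf{The open stratum.}
Let $W^\circ\subset W$ be given by the Schwartz functions on the locus where $v_2$ has rank $b$. We claim that
\begin{equation}\label{open piece}
W^\circ_P\simeq T_{[x,y]}(X)\times U .
\end{equation}
Both sides vanish if $m<b$. Otherwise $G_b\times G_m$ acts transitively on the matrices $v_2$ of rank $b$. Take the base point $v_2=(0\mid 1_b)$ and write $v_1=(w\mid w')$ accordingly. The unipotent radical of $P$ translates $w'$, so its coinvariants are obtained by integrating over $w'$. This leaves $\CS(M_{a,m-b})$. The pairs
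\[
\left(\diag(g_1,g_2),\begin{pmatrix}h_1&*\\0&g_2\end{pmatrix}\right)\in P\times P_{m-b,b}
\]
fix the base point. They act on $\CS(M_{a,m-b})$ through $w\mapsto g_1^{-1}wh_1$, with the Jacobian factor $\nu(g_1)^b\nu(g_2)^{-a}$. Multiply this factor by~\eqref{scalar} and by the character of $G_m$ in~\eqref{weil}. The result is
\[
\nu(g_1)^{-y-\frac{a+1}{2}}\,\nu(h_1)^{x+\frac{m-b-1}{2}}\cdot\nu(h_1)^{\frac b2}\,\nu(g_2)^{-\frac{m-b}{2}} .
\]
The first two factors are those of $\omega_{[x,y]}$ for $(G_a,G_{m-b})$, and the last two form $\delta_{P_{m-b,b}}^{1/2}$. Taking coinvariants under $G_a\times G_b$ now gives~\eqref{open piece}. The morphism in (1) is $W^\circ_P\to W_P$.

\smallskip\noindent\textbf{The other strata.}
Suppose that $U$ is irreducible and that this morphism is not surjective. Then some non-zero $P$-invariant functional on $W$ vanishes on $W^\circ$. Choose a stratum of maximal rank $b-j$ meeting its support; then $j\geq1$. If $F$ is Archimedean, the functional has a finite transversal order $k\geq0$ along this stratum. It therefore induces a non-zero invariant functional on the corresponding graded piece of the Borel filtration. This piece is formed from the Schwartz sections of the $k$-th symmetric power of the complexified conormal bundle \cite[Propositions 8.2 and 8.3]{CS21}. If $F$ is non-Archimedean, the same holds with $k=0$.

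The column space of $v_2$ fibres the stratum over $G_b/Q$, where $Q=\overline P_{j,b-j}$. Leaving aside $U$ and the scalar~\eqref{scalar}, the graded piece is therefore of the form $\mathrm{Ind}_Q^{G_b}\CE$ as a representation of $G_b$. The base fibre consists of the matrices for which the first $j$ rows of $v_2$ vanish. The normal space at such a point is $\mathrm{Hom}_{\RD}(\ker v_2,\operatorname{coker}v_2)$. Hence the unipotent radical of $Q$ acts trivially on $\CE$, and $a_t=\diag(t1_j,1_{b-j})$ acts by $t^{-k}$.

Apply~\eqref{frobenius} and evaluate on a suitable vector of $\CE$. We obtain a functional $\lambda\neq0$ on $U$, invariant under the unipotent radical of $Q$, with
\[
\lambda(a_t\xi)=t^k\,\nu(a_t)^{y+\frac{b+1}{2}}\,\delta_Q(a_t)\lambda(\xi)
=t^k\,\nu(a_t)^{y+\frac{j+1}{2}}\,\delta_Q(a_t)^{1/2}\lambda(\xi).
\]
Since $t^k$ is a non-negative power of $\nu(a_t)$, Lemma~\ref{exponent lem} gives $e^+(U)\geq y+\frac{j+1}{2}\geq y+1$. This proves (1).

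\smallskip\noindent\textbf{The closed stratum.}
Let $U=Z[y+1,y']=\nu_b^{y+\frac{b+1}{2}}$, so that $y'=y+b$. Restrict functions to $\{v_2=0\}$. On the resulting quotient of $W$, the unipotent radical of $P$ acts trivially, and so does $G_b$ by~\eqref{scalar}. As a representation of $G_a\times G_m$ this quotient is $\omega_{[x,y']}\otimes X$. This gives the surjection in (2).

Finally, assume $b=1$ and $T_{[x,y]}(X)=0$. By~\eqref{open piece}, every $P$-invariant functional on $W$ is supported on $\{v_2=0\}$. If $F$ is Archimedean, a positive $t\in G_1$ acts on the graded piece of transversal order $k$ by $t^{-k}$, so the functional has order zero. In all cases it factors through restriction to $\{v_2=0\}$. Hence the surjection is injective.
\end{proof}

The symmetry (S2) turns this into the following statement.

\begin{proposition}\label{left prop}
Let $X$ and $U$ be representations of finite length.
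\begin{enumerate}
\item There is a morphism $U\times T_{[x,y]}(X)\to T_{[x,y]}(U\times X)$. It is surjective if $U$ is irreducible and $e^-(U)>x-1$.
\item For $x'\in x-\BZ_{\geq0}$ there is a surjection $T_{[x,y]}(Z[x',x-1]\times X)\onto T_{[x',y]}(X)$. It is an isomorphism if $x'=x-1$ and $T_{[x,y]}(X)=0$.
\end{enumerate}
\end{proposition}

The next lemma is contained in the known description of the small theta lift. We include a proof that works over all our fields.

\begin{lemma}\label{occurrence lem}
Let $X$ be irreducible and let $x\geq y+2$. If $T_{[x,y]}(X)\neq0$, then $\nu_1^z\in\fd(X)$ for every $z\in[y+1,x-1]$.
\end{lemma}
\begin{proof}
Setting the last column equal to zero gives a $G_n$-equivariant surjection $\omega_{[x-1,y]}\onto\omega_{[x,y]}$. Integrating over the last column gives a $G_n$-equivariant surjection $\omega_{[x,y+1]}\onto\omega_{[x,y]}$. It follows that $T_{[z+1,z-1]}(X)\neq0$. Let $Y$ be an irreducible quotient of it. By (S1), $X^\vee$ is a quotient of $T_{[-z,-z]}(Y^\vee)$.

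Let $\delta_1\times\cdots\times\delta_r$ be the standard module of $Y^\vee$, and let $\delta_1,\dots,\delta_i$ be the factors of exponent at least $-z$. By~\eqref{base cases} and part (1) of Propositions~\ref{right prop} and~\ref{left prop}, $T_{[-z,-z]}(Y^\vee)$ is a quotient of
\[
\delta_1\times\cdots\times\delta_i\times\nu_1^{-z}\times\delta_{i+1}\times\cdots\times\delta_r .
\]
This is a standard module, so $\nu_1^{-z}\in\fd(X^\vee)$.
\end{proof}

\subsection{A lower bound}
The zeta integral shows that a lift to a larger group is never smaller than it is for a generic twist.

\begin{lemma}\label{lower lem}
Let $x\leq y+1$ and let $X$ be a product of irreducible representations. Let $V$ be a representation of finite length with the same composition factors, counted with multiplicity, as $Z[x,y]\times X$. Then every surjection $V\onto T_{[x,y]}(X)$ is an isomorphism.
\end{lemma}
\begin{proof}
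Let $X$ be a representation of $G_n$. For $\Phi\in\CS(M_{n,m})$, $\xi\in X$ and $h\in G_m$, put
\[
\zeta_s(\Phi\otimes\xi)(h):=\int_{G_n}\bigl(\omega_{[x,y]}(g,h)\Phi\bigr)(0\mid 1_n)\,\nu(g)^{-s}\,g\xi\;dg .
\]
After the substitution $g\mapsto g^{-1}$ this is a Godement--Jacquet integral, so it converges for $\mathrm{Re}\,s\gg0$. It defines a $G_n$-invariant and $G_m$-equivariant map
\[
\zeta_s:\omega_{[x,y]}\otimes\nu^{-s}X\lra Z[x,y]\times\nu^{-s}X .
\]
On the locus of matrices of rank $n$ it induces the isomorphism~\eqref{open piece} with $a=0$. In particular it is surjective.

The family $\zeta_s$ continues meromorphically, with poles of order bounded independently of $\Phi$ and $\xi$. For non-Archimedean $F$ this is \cite[\S3]{GJ72}; see also~\cite{Jac79}. For Archimedean $F$ we recall the usual argument, since we need continuity. Let $\Box$ be $\det(\partial)^2$ if $F=\BR$, and $\det(\partial)\det(\bar\partial)$ if $F=\BC$. Put $\epsilon=2/[F:\BR]$. The operator $\Box\circ\nu^\epsilon$ on $G_n$ is bi-invariant, so
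\[
\Box\bigl(\nu(g)^{s+\epsilon}g^{-1}\xi\bigr)=\nu(g)^s\,g^{-1}c(s)\xi .
\]
Here $c(s)$ is a polynomial with coefficients in the centre of the enveloping algebra, and its leading coefficient is a non-zero scalar. The centre acts on $X$ through a finite-dimensional quotient, so $c(s)$ has a rational inverse on $X$. Integration by parts then continues $\zeta_s$ as a meromorphic family of continuous maps.

Let $K$ be the standard maximal compact subgroup of $G_m$ and fix a $K$-type $\tau$. By restriction to $K$, the $\tau$-isotypic part of $Z[x,y]\times\nu^{-s}X$ is a space independent of $s$, of finite dimension $N$ say. Project $\zeta_s$ to this space and take coordinates. We get meromorphic families of functionals $\lambda_1(s),\dots,\lambda_N(s)$. By surjectivity, there are vectors $w_1,\dots,w_N$ such that $\det(\lambda_i(s)(w_j))$ is not identically zero.

Let $\mathcal O$ be the ring of holomorphic germs at $s=0$. Consider the combinations of the $\lambda_i$ with meromorphic coefficients that are holomorphic at $0$. They form an $\mathcal O$-module of rank $N$, which embeds in $\mathcal O^N$ by evaluation at the $w_j$. So it is free of rank $N$. A basis of it remains linearly independent at $s=0$, because a member vanishing at $0$ is divisible by $s$ in the module. The values of this basis at $0$ are $N$ independent functionals on the $\tau$-isotypic part of $T_{[x,y]}(X)$.

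Thus every $K$-type occurs in $T_{[x,y]}(X)$ at least as often as in $V$, and the lemma follows.
\end{proof}

\section{Big theta without critical factors}

\subsection{The sliding lemma}
Write $E_z:=T_{[z,z-1]}$. These are the twists of the theta functor for the pairs $(G_n,G_n)$.

\begin{lemma}\label{sliding lem}
Let $X$ be irreducible and let $z\in\BR$. Suppose that $\nu_1^z\notin\fd(X)$ and $\nu_1^z\times X\simeq X\times\nu_1^z$. Then $E_z(X)\simeq E_{z+1}(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{occurrence lem}, $T_{[z+1,z-1]}(X)=0$. Hence part (2) of Propositions~\ref{left prop} and~\ref{right prop} gives the first and last isomorphisms in
\[
E_z(X)\simeq T_{[z+1,z-1]}(\nu_1^z\times X)\simeq T_{[z+1,z-1]}(X\times\nu_1^z)\simeq E_{z+1}(X).\qedhere
\]
\end{proof}

For a product of Speh representations we can repeat this step. As $z$ increases, each factor commutes with $\nu_1^z$ until $z$ passes its largest exponent. From then on it can be removed by Proposition~\ref{right prop}.

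\begin{lemma}\label{equal rank lem}
Let $X=I(\fu)$ be irreducible and let $z\in\BR$. Suppose that $e^-(u)\leq z$ for all $u\in\fu$, and that $\nu_1^{z+j}\notin\fd(X)$ for all integers $j\geq0$. Then $E_z(X)$ is a quotient of $X$.
\end{lemma}
\begin{proof}
We argue by induction on the least integer $i\geq0$ such that $e^+(u)<z+i$ for all $u\in\fu$. If $i=0$, apply Proposition~\ref{right prop}(1) to $\one_0\times X$.

Let $i>0$. Write $X\simeq X'\times X''$, where $X'$ is the product of the members with $e^+(u)\geq z$ and $X''$ is the product of the others. Proposition~\ref{right prop}(1) gives a surjection $E_z(X')\times X''\onto E_z(X)$. By Lemma~\ref{commute lem}, $\nu_1^z$ commutes with each factor of $X'$, and hence with $X'$. So $E_z(X')\simeq E_{z+1}(X')$ by Lemma~\ref{sliding lem}. The pair $(X',z+1)$ satisfies the hypotheses with $i-1$ in place of $i$. Hence $E_{z+1}(X')$ is a quotient of $X'$.
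\end{proof}

\subsection{Arbitrary rank}

\begin{definition}
An essentially Speh representation is \textbf{critical for $[x,y]$} if it is a character $Z[x',y']$ such that $x-1$ and $y+1$ both belong to $[x',y']$.
\end{definition}

For $[x,y]=[1-\kappa,\kappa-1]$ this is the notion used in Theorem~\ref{main thm}.

\begin{proposition}\label{noncritical prop}
Let $X=I(\fu)$ be irreducible, and suppose that no member of $\fu$ is critical for $[x,y]$. Then
\[
T_{[x,y]}(X)\simeq\begin{cases}0&\text{if }x\geq y+2;\\ I(\fu+Z[x,y])&\text{if }x\leq y+1.\end{cases}
\]
\end{proposition}
\begin{proof}
\textbf{Case 1: $x\geq y+2$.} Suppose that $T_{[x,y]}(X)\neq0$. By Lemma~\ref{occurrence lem}, each $z\in[y+1,x-1]$ lies in the segment of some character belonging to $\fu$. Let $[x',y']$ be a longest such segment containing $y+1$. If $y'<x-1$, then some such segment contains $y'+1$. By Lemma~\ref{linked lem} it strictly contains $[x',y']$, which is impossible. So $y'\geq x-1$, and $Z[x',y']$ is critical, contrary to the hypothesis.

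\smallskip\noindent\textbf{Case 2: $x\leq y+1$.} Put $C=Z[x,y]$. Let $X_0$ be the product of the members $u$ such that
\begin{equation}\label{wide}
e^-(u)\leq x-1\qquad\text{and}\qquad e^+(u)\geq y+1 .
\end{equation}
Among the remaining members, let $X_+$ be the product of those with $e(u)\geq\frac{x+y}{2}$, and $X_-$ the product of the others. Since $e^+(u)+e^-(u)=2e(u)$, we have $e^-(X_+)>x-1$ and $e^+(X_-)<y+1$. As $X\simeq X_+\times X_0\times X_-$, Propositions~\ref{right prop} and~\ref{left prop} give a surjection
\begin{equation}\label{outer}
X_+\times T_{[x,y]}(X_0)\times X_-\onto T_{[x,y]}(X).
\end{equation}

A member satisfying~\eqref{wide} whose Langlands data contains some $\nu_1^{y+1+j}$, with $j\in\BZ$, is critical. So there is no such member, and Lemma~\ref{equal rank lem} shows that $E_{y+1}(X_0)$ is a quotient of $X_0$. Moreover, $C$ commutes with each factor of $X_0$ by Lemma~\ref{commute lem}. We obtain
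\[
X_0\times C\onto E_{y+1}(X_0)\times C\onto E_{y+1}(X_0\times C)\simeq E_{y+1}(C\times X_0)\onto T_{[x,y]}(X_0).
\]
The second map comes from Proposition~\ref{right prop}(1), and the last from Proposition~\ref{left prop}(2). Together with~\eqref{outer}, this gives a surjection
\[
X_+\times X_0\times C\times X_-\onto T_{[x,y]}(X).
\]
It is an isomorphism by Lemma~\ref{lower lem}. The factors of $X_0$ commute with $C$ and with all other members of $\fu$, so the source is isomorphic to $I(\fu+C)$.
\end{proof}

\section{The exchange relation}

\subsection{Big theta for characters}
We begin with the case $X=\one_0$ of Theorem~\ref{exchange thm}. For $p$-adic $\RD=F$ the following formula is due to~\cite{CLLTZ25}, and for the untwisted trivial representation of a $p$-adic inner form it is due to~\cite{Wu26}. The proof below is different and applies to Archimedean fields as well.

\begin{proposition}\label{character prop}
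Let $x,y,x',y'$ be congruent modulo $\BZ$ and satisfy~\eqref{exchange cond}. Then
\[
T_{[x,y]}(Z[x',y'])\simeq Z[x,y']\times Z[x',y]\simeq T_{[x,y']}(Z[x',y]).
\]
\end{proposition}
\begin{proof}
Put $\chi=Z[x',y']$, $A=Z[x,y']$ and $B=Z[x',y]$. Since $y<y'+1$, the second isomorphism follows from Proposition~\ref{right prop}(1) and Lemma~\ref{lower lem}. For the first, it suffices to construct surjections in both directions.

\smallskip\noindent\textbf{Step 1: a surjection $T_{[x,y]}(\chi)\onto A\times B$.}
Let $n=y'-x'+1$ and $k=y-x'+1$. Then $0\leq k\leq n$ and $m-k=y'-x+1\geq0$. The group $G_n$ acts on $\omega_{[x,y]}\otimes\chi$ by its geometric action twisted by $\nu^{-k}$. So the map
\[
\Phi\longmapsto f_\Phi,\qquad f_\Phi(h)=\nu(h)^{x+\frac{m-1}{2}}\int_{M_{n,k}}\Phi\bigl((0\mid w)h\bigr)\,dw,
\]
is $G_n$-invariant. Under left translation by $P_{m-k,k}$, the function $f_\Phi$ transforms by the character
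\[
\nu_{m-k}^{x+\frac{m-1}{2}}\boxtimes\nu_k^{x+\frac{m-1}{2}-n}=(A\boxtimes B)\,\delta_{P_{m-k,k}}^{1/2}.
\]
Thus $f_\Phi\in A\times B$. The matrices of rank $k$ form a closed submanifold of the open set of matrices of rank at least $k$. Every test function on this submanifold therefore extends to a test function $\Phi$ on that open set. For such $\Phi$, the map $\Phi\mapsto f_\Phi$ is integration along the fibres of the map sending a matrix of rank $k$ to its row space. Hence it is surjective.

\smallskip\noindent\textbf{Step 2: a surjection $A\times B\onto T_{[x,y]}(\chi)$ when $x\geq y+1$.}
Here $\chi$ is a quotient of $A\times Z[y+1,x-1]\times B$. Apply part (1) of Propositions~\ref{right prop} and~\ref{left prop}, and then~\eqref{base cases}.

\smallskip\noindent\textbf{Step 3: a surjection $A\times B\onto T_{[x,y]}(\chi)$ when $x\leq y$.}
Put $C=Z[x,y]$, $Z_+=Z[y+1,y']$ and $Z_-=Z[x',x-1]$. There are exact sequences
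\[
0\to K_+\to Z_+\times C\to A\to0,\qquad 0\to K_-\to C\times Z_-\to B\to0 .
\]
The character $\chi$ is a quotient of both $A\times Z_-$ and $Z_+\times B$. By~\eqref{base cases} and part (1) of Propositions~\ref{right prop} and~\ref{left prop}, $T_{[x,y]}(\chi)$ is a quotient of both $A\times C\times Z_-$ and $Z_+\times C\times B$. This gives two surjections
\[
p_+,\ p_-:\ S:=Z_+\times C\times C\times Z_-\onto T_{[x,y]}(\chi),
\]
where $p_+$ kills $K_+\times C\times Z_-$ and $p_-$ kills $Z_+\times C\times K_-$.

The representation $C\times C$ is irreducible, and its Langlands exponents lie strictly between those of $Z_-$ and those of $Z_+$. So $S$ is a quotient of a standard module. It therefore has a unique irreducible quotient $L$, which occurs in it exactly once. By Step 1, $T_{[x,y]}(\chi)\neq0$, so it too has $L$ as its unique irreducible quotient.

Rescale $p_+$ so that $p_+$ and $p_-$ induce the same map $S\to L$. Then the image of $p_+-p_-$ is a quotient of $S$ in which $L$ does not occur, so it is zero. Thus $p_+=p_-$ kills both $K_+\times C\times Z_-$ and $Z_+\times C\times K_-$. The quotient of $S$ by the sum of these two subrepresentations is $A\times B$.
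\end{proof}

\subsection{Proof of Theorem~\ref{exchange thm}}
For integers $n,k,N\geq0$, let $G_n\times G_N$ act on $\CS(M_{n,N})$ by $\Phi(g^{-1}vh)$, with no twist, and put
\[
R_N(n,k):=\bigl(\CS(M_{n,N})\otimes\nu_n^{-k}\bigr)_{G_n}.
\]
This is a representation of $G_N$. Let $X$ be a representation of $G_r$ and put
\[
n=r+y'-x'+1,\qquad k=r+y-x'+1,\qquad m=n+y-x+1 .
\]
By definition, $T_{[x,y]}(T_{[x',y']}(X))$ is the space of $G_n\times G_r$-coinvariants of $\omega_{[x,y]}\otimes\omega_{[x',y']}\otimes X$. Realize $\omega_{[x,y]}$ on $\CS(M_{n,m})$ by~\eqref{weil}, and $\omega_{[x',y']}$ on $\CS(M_{n,r})$ by~\eqref{fourier}. Their tensor product is $\CS(M_{n,m+r})$. The group $G_n$ acts on it by the geometric action twisted by
\[
\nu^{-y-\frac{n+1}{2}}\,\nu^{y'-\frac{n-1}{2}}=\nu^{-k}.
\]
Taking $G_n$-coinvariants first, we get
\begin{equation}\label{composition}
T_{[x,y]}\bigl(T_{[x',y']}(X)\bigr)\simeq\nu_m^{x+\frac{m-1}{2}}\otimes\Bigl(R_{m+r}(n,k)\otimes\nu_r^{-x'+\frac{r+1}{2}}X\Bigr)_{G_r},
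\end{equation}
where $G_m\times G_r$ is embedded in $G_{m+r}$ block diagonally.

Interchanging $y$ and $y'$ interchanges $n$ and $k$, and leaves $m$, $r$, $x$ and $x'$ unchanged. So it suffices to prove that
\begin{equation}\label{R symmetric}
R_N(n,k)\simeq R_N(k,n)
\end{equation}
for $N=m+r$. We have $N-k=r+y'-x+1$, so~\eqref{exchange cond} gives
\[
0\leq k\leq n\qquad\text{and}\qquad0\leq N-k\leq n .
\]
These inequalities say that the quadruple
\[
(x_0,y_0,x_0',y_0')=(n+k-N,\ k-1,\ 0,\ n-1)
\]
also satisfies~\eqref{exchange cond}. Apply~\eqref{composition} to this quadruple and $X=\one_0$. It identifies the two sides of~\eqref{R symmetric}, up to the same twist, with $T_{[x_0,y_0]}(Z[x_0',y_0'])$ and $T_{[x_0,y_0']}(Z[x_0',y_0])$. These are isomorphic by Proposition~\ref{character prop}. \qed

\section{Proof of the main theorem}
Recall that $\Theta_{n,m}(\pi)=T_{[1-\kappa,\kappa-1]}(\pi^\vee)$. Part (1) of Theorem~\ref{main thm} is therefore a special case of Proposition~\ref{noncritical prop}. Part (2) is a special case of the next proposition. Note that the segments of the members critical for $[x,y]$ all contain $y+1$, so they are nested by Lemma~\ref{linked lem}.

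\begin{proposition}
Let $X=I(\fu)$ be irreducible. Suppose that some member of $\fu$ is critical for $[x,y]$, and let $Z[x',y']$ be the one with the longest segment. Put $\fu_1=\fu-Z[x',y']$. Then
\[
T_{[x,y]}(X)\simeq I\bigl(\fu_1+Z[x,y']+Z[x',y]\bigr).
\]
\end{proposition}
\begin{proof}
Since $x-1$ and $y+1$ belong to $[x',y']$, condition~\eqref{exchange cond} holds, and moreover $x'<x$ and $y<y'$. Put $X_1=I(\fu_1)$, $A=Z[x,y']$ and $B=Z[x',y]$.

No character in $\fu_1$ has a segment containing $y'+1$ or $x'-1$. Indeed, by Lemma~\ref{linked lem} such a segment would strictly contain $[x',y']$, and would give a longer critical member. Hence no member of $\fu_1$ is critical for any of
\[
[x',y'],\qquad[x,y'],\qquad[x',y].
\]
Proposition~\ref{noncritical prop} now gives $T_{[x',y']}(X_1)\simeq X$ and $T_{[x',y]}(X_1)\simeq I(\fu_1+B)$. By Theorem~\ref{exchange thm},
\begin{equation}\label{after exchange}
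T_{[x,y]}(X)\simeq T_{[x,y]}\bigl(T_{[x',y']}(X_1)\bigr)\simeq T_{[x,y']}\bigl(I(\fu_1+B)\bigr).
\end{equation}

The representation $I(\fu_1+B)$ may be reducible, so we move $B$ outside the functor before applying Proposition~\ref{noncritical prop} again. Put $\beta=\frac{x'+y}{2}$ and write $\fu_1=\fa+\fb+\fc$, where
\begin{itemize}
\item $\fa$ consists of the members with $e(u)>\beta$;
\item $\fb$ consists of the members with $e(u)\leq\beta$ and $e^+(u)\geq y'+1$;
\item $\fc$ consists of the members with $e(u)\leq\beta$ and $e^+(u)<y'+1$.
\end{itemize}
For $u\in\fb$ we have $e^+(u)>y$ and $e^-(u)\leq2\beta-y'-1<x'$. So $u$ commutes with $B$ by Lemma~\ref{commute lem}. Since $I(\fb+\fc)$ is irreducible, it follows that
\[
I(\fu_1+B)\simeq I(\fa)\times B\times I(\fb+\fc)\simeq I(\fa+\fb)\times B\times I(\fc).
\]
Both $B$ and $I(\fc)$ are irreducible with $e^+<y'+1$. By Proposition~\ref{right prop}(1), the right-hand side of~\eqref{after exchange} is a quotient of
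\begin{align*}
T_{[x,y']}\bigl(I(\fa+\fb)\bigr)\times B\times I(\fc)
&\simeq I(\fa+A)\times I(\fb)\times B\times I(\fc)\\
&\simeq I(\fa+A)\times B\times I(\fb+\fc)\\
&\simeq I(\fu_1+A+B).
\end{align*}
Here we used Proposition~\ref{noncritical prop} and the inequality $\frac{x+y'}{2}>\beta$. The last representation has the same composition factors as $A\times I(\fu_1+B)$. By Lemma~\ref{lower lem}, the quotient map is an isomorphism.
\end{proof}

\section{Big theta for unitary representations}

\begin{proof}[Proof of Theorem~\ref{unitary thm}]
Let $\fu$ be the multiset of Speh factors of $\pi^\vee$. We have $\kappa=\frac{l+1}{2}$. The exponent of a critical member lies in $\frac12\BZ$ and has absolute value less than $\frac12$, so it is zero. Thus a critical member has the form $\one_b=Z[\frac{1-b}{2},\frac{b-1}{2}]$. Such a character is critical exactly when $b\equiv l\pmod2$ and $b>|l+1|$.

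Suppose that there is no critical member. For $m<n$ the lift is zero by Theorem~\ref{main thm}(1). For $m\geq n$ the product $\one_l\times\pi^\vee$ is irreducible, so it is isomorphic to $I(\fu+\one_l)$. This proves (1).

In case (2), the two new members in Theorem~\ref{main thm}(2) are
\[
Z\left[\tfrac{1-l}{2},\tfrac{b-1}{2}\right]=\nu^{\frac{b-l}{4}}\one_{\frac{b+l}{2}},\qquad
Z\left[\tfrac{1-b}{2},\tfrac{l-1}{2}\right]=\nu^{-\frac{b-l}{4}}\one_{\frac{b+l}{2}} .
\]
Since $\frac{b-l}{4}\geq\frac12$, they come first and last in the ordered product.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{irr cor}]
Let $l=m-n\geq0$. The conditions $b\equiv l\pmod 2$ and $b>l+1$ say that $b-l$ is a positive even integer. In case (1) of Theorem~\ref{unitary thm}, the lift is a product of irreducible unitary representations, so it is irreducible. In case (2), the product of the two outer factors is reducible by Lemma~\ref{linked lem}, because
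\[
\tfrac{1-b}{2}<\tfrac{1-l}{2}\leq\tfrac{l+1}{2}\leq\tfrac{b-1}{2}.
\]
Hence the lift is reducible.

It remains to compare this with \cite[Conjecture 1.7]{Wu26}. There $F$ is non-Archimedean and $\pi$ is a product of Arthur-type blocks $u(\chi_i;a_i,b_i)$, each of whose $L$-functions has a pole at $s_0$. The assertion is that $\Theta_{n,m}(\pi)$ is irreducible if and only if all $a_i>1$.

By \cite[\S6.1 and \S6.3]{Wu26}, each $\chi_i$ is then the trivial character of $G_1$. Let $\delta_i$ be the Steinberg representation of $G_{a_i}$. The Speh factors of the $i$-th block are twists of representations $U(\delta_i,b)$. One of them is an untwisted $U(\delta_i,b)$ for which $\frac{b-a_i-l+1}{2}$ is a positive integer. If $a_i=1$, this factor is $\one_b$ with $b-l$ positive and even, so the lift is reducible. If all $a_i>1$, no Speh factor of $\pi$ is a character, so the lift is irreducible.
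\end{proof}

\begin{example}
Let $\RD=F$. In each of the following two cases, $L(s,\pi)$ has a double pole at $s_0$.
\begin{enumerate}
\item For $\pi=\one_4\times\one_2$ and $m=n=6$, both factors are critical, but only the longer one is changed:
\[
\Theta_{6,6}(\one_4\times\one_2)\simeq\nu\one_2\times\one_2\times\nu^{-1}\one_2 .
\]
\item For $\pi=\one_3\times\one_1$ and $m=3$, the small theta lift is $\one_3$, and the big theta lift is its entire standard module:
\[
\Theta_{4,3}(\one_3\times\one_1)\simeq\nu_1\times\one_1\times\nu_1^{-1}.
\]
\end{enumerate}
\end{example}

\end{document}
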